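\documentclass[11pt,conference]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Undecidability and Universality for Two-State Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feedback capacity of the Ising channel was found by Elishco and Permuter, who solved an equivalent dynamic program (DP). They asked whether a general method exists for all unifilar channels with two states, and whether the DP solutions of such channels follow a fixed pattern. We answer both questions in the negative, already for channels whose state is one bit of the previous input. We prove that the optimal DP state can be made to follow any map from a large class of piecewise algebraic maps, including chaotic maps and maps that simulate a universal computer, while the capacity stays in closed form. This yields one family of channels $W_\theta$, on fixed alphabets, and an explicit function $\rho(\theta)$, such that it is undecidable for rational $\theta$ whether the feedback capacity of $W_\theta$ equals $\rho(\theta)$. The capacity of this family has no finite-letter formula. Finally, even when the capacity is known, it is undecidable whether a policy with finitely many DP states achieves it.
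\end{abstract}

\section{Introduction}

The Ising channel, proposed by Berger and Bonomi in 1990 \cite{BB}, models inter-symbol interference (ISI) with a single bit of memory. Elishco and Permuter \cite{EP} showed that its feedback capacity is $\max_x 2H_b(x)/(3+x)\approx0.5755$. They wrote the capacity as the optimal average reward of a dynamic program (DP), whose state is the posterior probability of the channel state, and solved the Bellman equation. The optimal policy visits only four DP states, as it does for the trapdoor channel \cite{PCVW}. Their paper closes by asking whether a general method finds the feedback capacity of every unifilar channel with two states. It also suggests that the DP solutions of these channels may follow a fixed pattern.

Later work pointed toward a positive answer. More channels were solved, among them generalized Ising channels in a range of parameters \cite{SR}, an input-constrained erasure channel \cite{SPK}, and Ising channels with up to eight letters \cite{ASP}. The $Q$-graph upper bound \cite{SPP,SHP} and its dual form \cite{HSAP} gave a common method, and small graphs made the bound tight in the solved cases. Whether an optimal graph always exists, and how large it must be, is asked in \cite{SHP} and in the survey \cite{survey}. Two states look especially tractable, because the DP state is then a single number.

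The known impossibility results do not reach this class. Elkouss and P\'erez-Garc\'ia \cite{EPG} proved that capacity without feedback is uncomputable for channels with $62$ hidden states. Agarwal \cite{Ag} used undecidability to rule out certain finite-letter formulas for a class of Markov channels. Grigorescu, Boche, Schaefer and Poor \cite{GBSP} proved that feedback capacity is not a computable function of the real transition probabilities of a two-state unifilar channel, and excluded finite-letter maximization formulas. Their argument uses the difference between the capacities of the two initial states, and this difference is zero for connected channels. Majumdar \cite{Maj} states an undecidability theorem for unifilar channels in which the state set is part of the instance.

Here we settle the question of \cite{EP}. Our channels have two states, they are connected and indecomposable, and their state is a function of the last input alone. We show that their DP is universal: the optimal DP state can be forced to follow a prescribed piecewise algebraic map. We then choose a map that simulates a counter machine. It follows that there is no general formula, no algorithm that checks a proposed closed form, and no fixed pattern. Two is the least number of states for which this can happen, since one state gives a memoryless channel and Shannon's formula.

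The construction builds on several earlier ideas. Boldrin and Montrucchio \cite{BM} showed, in the theory of economic growth, that every smooth map is the optimal policy of some concave DP with a small discount factor. They may choose the reward function freely. Our reward must be exactly the mutual information of a finite channel, and meeting this constraint is the main task of the paper. For it we combine the simulation of one coin by another \cite{KO,MP} with conditionally independent copies, a device familiar from \cite{ZY}. The converse is the duality bound of \cite{HSAP}, used on an infinite graph. The machine is encoded as in Conway \cite{Con}. The idea of testing a counter in one dimension while keeping a copy of it in the low-order digits is due to Kurganskyy, Potapov and Sancho-Caparrini \cite{KPS}.

Section \ref{s:def} gives the notation, the definitions and the channel model, and Section \ref{s:main} states the results. Section \ref{s:method} outlines the method. Section \ref{s:blocks} develops the building blocks. In Section \ref{s:channel} we construct the channel and solve its DP. Section \ref{s:machine} connects the DP to counter machines, and Section \ref{s:conc} concludes. Two technical lemmas are proved in the appendix.

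\section{Notations, Definitions and Channel Model}
\label{s:def}

\subsection{Notations}
\begin{itemize}
\item Logarithms are to base $2$. We write $H_b$ for the binary entropy and $D(\cdot\|\cdot)$ for relative entropy.
\item $L(\alpha,u)=-\alpha\log u-(1-\alpha)\log(1-u)$. This function is affine in $\alpha$, and $L(u,u)=H_b(u)$.
\item $\cL$ is the set of rational multiples of logarithms of positive rationals. It is a vector space over $\QQ$. It contains $\QQ$ and the entropy of every rational distribution.
\item $\one\{\cdot\}$ is an indicator, and $\one_a$ is the unit vector of the letter $a$.
\end{itemize}

\subsection{Definitions}

\begin{definition}[Coin polynomial]
A \emph{coin polynomial} of degree $(d_0,\dots,d_k)$ is a polynomial
\[
\Psi(p_0,\dots,p_k)=\sum_{h_0,\dots,h_k}c_{h_0,\dots,h_k}\prod_{j}\binom{d_j}{h_j}p_j^{h_j}(1-p_j)^{d_j-h_j}
\]
whose Bernstein coefficients $c_{h_0,\dots,h_k}$ are rationals in $[0,1]$.
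\end{definition}
Thus $\Psi$ is the probability that the following test accepts. Toss $d_j$ coins of bias $p_j$ for each $j$, and accept with the probability indexed by the numbers of heads.

\begin{definition}[Admissible map]
A continuous function $\psi:[0,1]\to(0,1)$ is \emph{regular} if some $E\in\QQ[u,y]$ satisfies $E(u,\psi(u))=0$ and $\frac{\partial E}{\partial y}(u,\psi(u))\ne0$ for all $u\in[0,1]$. A map $F:(0,1)\to(0,1)$ is \emph{admissible} if $F(u)=\Psi(u,\psi(u))$ for a coin polynomial $\Psi$ and a regular $\psi$.
\end{definition}
Every regular function is admissible. In particular, so is every rational function over $\QQ$ that maps $[0,1]$ into $(0,1)$.

\begin{definition}[Program]
A \emph{program} consists of disjoint closed intervals $I_1,\dots,I_m\subset(0,1)$, called \emph{windows}, and admissible maps $F_1,\dots,F_m$. Some of the windows may be \emph{marked}. Let $\Theta$ be the smallest interval that contains the windows. The \emph{orbit} of $\theta$ is given by $u_1=\theta$ and $u_{n+1}=F_i(u_n)$ when $u_n\in I_i$. The point $\theta$ is \emph{valid} if its whole orbit stays in the windows.
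\end{definition}

\begin{definition}[Finite-letter formula]
\label{d:formula}
A real function has a \emph{finite-letter formula} if its graph is first-order definable, with real constants, in $(\mathbb{R},+,\cdot,<,\exp)$.
\end{definition}
This covers every expression built from entropies, algebraic operations, roots of polynomials, and finitely many maxima and minima over distributions on fixed finite alphabets. By Wilkie's theorem \cite{Wil}, a subset of $\mathbb{R}$ that is definable in this structure is a finite union of points and intervals.

\subsection{Channel model}

A \emph{one-bit ISI channel} has finite alphabets $\mathcal X,\mathcal Y$ and state set $\{0,1\}$. At time $t$ the output is drawn from $W(y_t|x_t,s_{t-1})$, and the new state is $s_t=f(x_t)$, where $f:\mathcal X\to\{0,1\}$ is onto. The Ising channel is the case $\mathcal X=\{0,1\}$, $f(x)=x$, with a particular $W$. Every such channel is unifilar, connected and indecomposable.

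The encoder sees the output with unit delay, and $C_f(W)$ denotes the feedback capacity. It does not depend on the initial state, so we take $s_0=0$. A \emph{policy} is a sequence of input laws $p(x_t|s_{t-1},y^{t-1})$, and the \emph{DP state} is $z_t=\Pr(S_t=0|y^t)$. A policy is \emph{finite} if it reaches only finitely many DP states and depends on $t$ and $y^{t-1}$ only through $z_{t-1}$. The solution in \cite{EP} is finite.

A \emph{$Q$-graph} is a finite set $\mathcal Q$ with a map $\Phi:\mathcal Q\times\mathcal Y\to\mathcal Q$. We use the $Q$-graph bound of \cite{SPP} in the convex form of \cite{SHP}. It is the maximum of $I(X,S;Y|Q)$ over all joint laws in which $Y$ is drawn from $W(\cdot|X,S)$ given $(S,Q,X)$, and $(f(X),\Phi(Q,Y))$ has the same law as $(S,Q)$. The graph is \emph{tight} if this maximum equals $C_f(W)$.

An \emph{explicit family} consists of one-bit ISI channels $W_\theta$, for $\theta$ in an interval, together with a function
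\begin{equation}
\label{e:rho}
\rho(\theta)=\rho_0-\frac16\sum_{k=1}^3H_b(\ell_k(\theta)).
\end{equation}
The channels share their alphabets and the map $f$. Their transition probabilities are polynomials in $\theta$ of degree at most two with rational coefficients. The number $\rho_0$ is an integer, and the $\ell_k$ are affine functions with rational coefficients and values in $(0,1)$.

\section{Main Results}
\label{s:main}

\begin{theorem}[No general method]
\label{t:method}
There is an explicit family $W_\theta$, $\theta\in[\frac1{10},\frac25]$, for which (a) and (b) hold.
\begin{enumerate}[(a)]
\item The set of rational $\theta$ with $C_f(W_\theta)=\rho(\theta)$ is not recursively enumerable, and no algorithm decides for rational $\theta$ whether $C_f(W_\theta)>\rho(\theta)$.
\item The function $\theta\mapsto C_f(W_\theta)$ has no finite-letter formula.
\end{enumerate}
If the alphabets are part of the instance, the threshold can be an integer:
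\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item No algorithm decides, given a one-bit ISI channel with rational transition probabilities and an integer, whether $C_f$ exceeds that integer.
\end{enumerate}
\end{theorem}

By (a), every sound system of finite, mechanically checkable proofs misses some true identity $C_f(W_\theta)=\rho(\theta)$. This applies whether the proofs use the Bellman equation, $Q$-graphs or any other tool.

\begin{theorem}[No fixed pattern]
\label{t:pattern}
There are an explicit family and a computable sequence of rationals $\theta$ along which $C_f(W_\theta)=\rho(\theta)$, such that each of the following questions is undecidable along the sequence.
\begin{enumerate}[(i)]
\item Does a finite policy achieve the capacity of $W_\theta$?
\item Is some $Q$-graph tight for $W_\theta$?
\end{enumerate}
When the answer is yes, the least number of DP states or graph nodes is not bounded by any computable function of $\theta$.
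\end{theorem}

Both theorems follow from the next one.

\begin{theorem}[Universality]
\label{t:univ}
For every program there are an explicit family $W_\theta$, $\theta\in\Theta$, a set of \emph{starred} outputs, and an increasing affine function $z$, such that the following holds for every valid $\theta$.
\begin{enumerate}[(a)]
\item If the orbit $u_1,u_2,\dots$ of $\theta$ meets a marked window, then $C_f(W_\theta)>\rho(\theta)$. Otherwise $C_f(W_\theta)=\rho(\theta)$.
\item In the second case, the capacity is achieved by a policy whose DP state after a run of exactly $n\ge1$ starred outputs is $z(u_n)$.
\item In the second case, a capacity-achieving finite policy exists if and only if the orbit is a finite set, and the same is true of a tight $Q$-graph. Each needs at least as many states or nodes as the orbit has points.
\end{enumerate}
\end{theorem}

For example, take the single window $[0.01,0.99]$ and the map $F_1(u)=0.01+3.9u(1-u)$. This map is conjugate to $x\mapsto x^2-1.8915$ and has an orbit of period three. The optimal DP dynamics is then chaotic, although the capacity is given by \eqref{e:rho} for every $\theta$.

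\section{Method Outline and the Bellman Inequality}
\label{s:method}

We start from the following capacity formula.

\begin{theorem}[\cite{PCVW}]
\label{t:PCVW}
For a connected unifilar channel whose initial state is known to the encoder and the decoder, $C_f$ is the supremum over policies of the rate
\[
\liminf_{T\to\infty}\frac1T\sum_{t=1}^TI(X_t,S_{t-1};Y_t|Y^{t-1}).
\]
\end{theorem}

Fix a set of starred outputs, and let $n_t$ be the number of consecutive starred outputs at the end of $y^t$. Write $n^+(y)=n+1$ if $y$ is starred and $n^+(y)=0$ otherwise. Given positive distributions $R_n$ on $\mathcal Y$, a bounded function $v(n,s)$ and a number $\rho$, define the \emph{slack}
\begin{equation}
\label{e:slack}
\Lambda(n,s,x)=D\big(W(\cdot|x,s)\|R_n\big)+\sum_yW(y|x,s)\,v\big(n^+(y),f(x)\big)-v(n,s)-\rho .
\end{equation}
The condition $\Lambda\le0$ is the Bellman inequality of the duality bound.

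\begin{lemma}
\label{l:dual}
For any policy, let $P_t$ be the law of $Y_t$ given $Y^{t-1}$. Then
\[
\frac1T\sum_{t=1}^TI(X_t,S_{t-1};Y_t|Y^{t-1})=\rho+\frac1T\sum_{t=1}^T\EE\Big[\Lambda(n_{t-1},S_{t-1},X_t)-D(P_t\|R_{n_{t-1}})\Big]+O(1/T).
\]
\end{lemma}
\begin{proof}
The $t$th mutual information equals $\EE D(W(\cdot|X_t,S_{t-1})\|R_{n_{t-1}})-\EE D(P_t\|R_{n_{t-1}})$. Substitute \eqref{e:slack}. The terms $\EE v(n_{t-1},S_{t-1})-\EE v(n_t,S_t)$ telescope.
\end{proof}

We choose $R_n$ and $v$ first, as functions of the orbit point $u_n$, and then design a channel whose slack vanishes on the inputs we want. Starred outputs will be rare, and every other output will restart the orbit. If the current point is $u$ and the next is $F(u)$, the value of the next state adds a small multiple of $L(\alpha,F(u))$ to the slack. Three devices are needed:
\begin{enumerate}[(i)]
\item a block of outputs whose cross-entropy contains this term with the opposite sign;
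\item pairs of guard outputs that make the inputs built for one window unprofitable on the others;
\item a parallel additive-noise channel that removes the remaining constants.
\end{enumerate}

\section{Building Blocks}
\label{s:blocks}

\subsection{Subtracting the entropy of a coin}

A \emph{coin} is a continuous function $\varphi:(0,1)\to(0,1)$. Fix a list of coins $\varphi_0(u)=u,\varphi_1,\dots,\varphi_k$. A \emph{monomial family} is a finite family of functions
\[
q_a(u)=c_a\prod_{j}\varphi_j(u)^{e_{aj}}\big(1-\varphi_j(u)\big)^{\bar e_{aj}},
\]
with positive rational $c_a$ and integer exponents of either sign. It has \emph{weights} $(w_0,\dots,w_k)\in\QQ^{k+1}$ if $\sum_aq_a(u)$ is a rational constant and, for all $u$ and $j$,
\[
\sum_ae_{aj}q_a(u)=w_j\varphi_j(u),\qquad\sum_a\bar e_{aj}q_a(u)=w_j\big(1-\varphi_j(u)\big).
\]
Weights add under disjoint unions. They scale when the family is multiplied by a positive rational. The pair $(\varphi_j,1-\varphi_j)$ has weight $1$ for $\varphi_j$ and weight $0$ for the other coins. The next lemma produces negative weights.

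\begin{lemma}
\label{l:copy}
Suppose that one coin of the list satisfies $\varphi_h=\sum_lp_l\Psi_l(\varphi_0,\dots,\varphi_k)$. Here the $p_l$ are finitely many positive rationals with sum $1$, and $\Psi_l$ is a coin polynomial of degree $(d_{l0},\dots,d_{lk})$. Put $d_j=\sum_lp_ld_{lj}$. Then some monomial family has weights $w_j=2d_j-\one\{j=h\}$.
\end{lemma}
\begin{proof}
Choose $l$ with probability $p_l$ and perform the test of $\Psi_l$ with coins of biases $\varphi_j(u)$. A \emph{run} $\xi$ records $l$, all the tosses, and the verdict. Discard the runs of probability zero. The probability $P_u(\xi)$ of a run is a monomial, in which the exponents of $\varphi_j$ and $1-\varphi_j$ are the numbers of heads and tails of coin $j$. A run accepts with probability $\varphi_h(u)$.

Index the family by the pairs $(\xi,\xi')$ of runs with the same verdict, and put
\[
q_{\xi,\xi'}(u)=
\begin{cases}
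P_u(\xi)P_u(\xi')/\varphi_h(u),&\text{if both accept},\\
P_u(\xi)P_u(\xi')/(1-\varphi_h(u)),&\text{if both reject}.
\end{cases}
\]
This is a probability distribution, and both of its marginals equal $P_u$. The exponent of $\varphi_j$ is the number of heads of coin $j$ in the two runs, less one if $j=h$ and the runs accept. Its mean is $(2d_j-\one\{j=h\})\varphi_j(u)$. The same count applies to tails.
\end{proof}

The coin $\varphi_h$ may appear on both sides of the identity in Lemma \ref{l:copy}. It receives a negative weight provided that $d_h<\frac12$. Regular functions can be brought to this form.

\begin{lemma}
\label{l:newton}
Let $\psi$ be regular. There are a coin $\omega$, an integer $e\ge1$, and coin polynomials $\Psi_1$ and $\Psi_2$, of degrees $e$ and $1$ in their second variable, such that
\[
\omega(u)=\Big(1-\frac1{4e}\Big)\cdot\frac12+\frac1{4e}\Psi_1\big(u,\omega(u)\big),\qquad\psi(u)=\Psi_2\big(u,\omega(u)\big).
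\]
\end{lemma}
The proof is in the appendix.

\begin{lemma}
\label{l:cancel}
For every admissible $F$ there is a monomial family, over a list of coins $(u,\omega,\psi,F)$, with weights $(K,0,0,-1)$ for some rational $K\ge0$.
\end{lemma}
\begin{proof}
Write $F=\Psi(u,\psi)$, where $\Psi$ has degree $e'$ in $\psi$. Apply Lemma \ref{l:copy} to the two identities of Lemma \ref{l:newton} and to this one. We obtain three families, with weights
\[
(K_1,-\tfrac12,0,0),\qquad(K_2,2,-1,0),\qquad(K_3,0,2e',-1),
\]
where $K_1,K_2,K_3\ge0$. Multiply them by $8e'$, $2e'$ and $1$, respectively, and take the union. If $e'=0$, take the third family alone.
\end{proof}

\subsection{Adjusting the rewards}

If noise $Z$ is added to a uniform symbol of a finite abelian group $\GG$, the sum is uniform and carries $\log|\GG|-H(Z)$ bits. The next lemma lets us set this amount exactly.

\begin{lemma}
\label{l:noise}
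Let $\ell_1,\ell_2,\ell_3$ be affine functions of $\theta$ with rational coefficients and values in $(0,1)$. For $\mu$ in a finite set, let
\[
\beta_\mu(\theta)=\beta^0_\mu+\sum_{k=1}^3w_{\mu k}H_b(\ell_k(\theta)),\qquad\beta_\mu^0\in\cL,\quad w_{\mu k}\in\QQ,\quad|w_{\mu k}|<\tfrac16 .
\]
Then there are a finite abelian group $\GG$, an integer $\rho_0$, and $\GG$-valued random variables $Z_\mu$, whose probabilities are affine in $\theta$ with rational coefficients, such that
\[
\log|\GG|-H(Z_\mu)=\rho(\theta)+\beta_\mu(\theta),
\]
with $\rho$ as in \eqref{e:rho}. If all the $w_{\mu k}$ vanish, then $\rho(\theta)$ can be replaced by an integer, and that integer, $\GG$ and the rational laws of the $Z_\mu$ can be computed from the $\beta_\mu^0$.
\end{lemma}
The proof is in the appendix.

\section{The Channel and its Analytical Solution}
\label{s:channel}

Fix a program, and choose rationals with $0<\alpha_1<\min\Theta$ and $\max\Theta<u_0<\alpha_0<1$. Add an unmarked window $I_0=\{u_0\}$ with the constant map $F_0\equiv\theta$, so that the orbit begins $u_0,u_1=\theta,\dots$. Put
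\[
\kappa=\tfrac12,\qquad z(u)=\frac{u-\alpha_1}{\alpha_0-\alpha_1},\qquad\lambda=1-z(u_0),\qquad V(u,s)=\kappa\big[L(\alpha_s,u)-L(\alpha_s,u_0)\big].
\]
Then $V(u_0,0)=V(u_0,1)=0$, and
\begin{equation}
\label{e:mono}
V(u,0)-V(u,1)=\kappa(\alpha_0-\alpha_1)\log\frac{(1-u)u_0}{u(1-u_0)}\ge0\qquad\text{for }u\le u_0 .
\end{equation}
Between each two neighboring windows among $I_0,\dots,I_m$ choose a rational \emph{threshold} $\tau$. Let $\gamma>0$ be a rational lower bound on the distance from the thresholds to the windows.

\subsection{The output letters}

For $1\le j\le m$, let $(q_a)_{a\in\cA_j}$ be the family that Lemma \ref{l:cancel} gives for $F_j$, with weights $(K_j,0,0,-1)$. Put
\[
k_{\mathsf A}=\sum_jK_j+\sum_\tau\frac1\tau,\qquad k_{\mathsf B}=\sum_jK_j+\sum_\tau\frac1{1-\tau}.
\]
Table \ref{tab} lists the letters of an alphabet $\cA$. For each $i\in\{0,\dots,m\}$ and $u\in(0,1)$ it defines a distribution $\bar\pi^i_u$ on $\cA$, which depends on a small rational $\delta>0$.

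\begin{table}[h]
\caption{The alphabet $\cA$ and the distribution $\bar\pi^i_u$.}
\label{tab}
\centering
\begin{tabular}{||l|l||}
\hline\hline
Letters&Probabilities\\
\hline\hline
$\mathsf A,\ \mathsf B$&$(\kappa-\delta k_{\mathsf A})u,\quad(\kappa-\delta k_{\mathsf B})(1-u)$\\
\hline
$\mathsf G_\tau,\ \mathsf G'_\tau$, for each threshold $\tau$&$\delta u/\tau,\quad\delta(1-u)/(1-\tau)$ if $I_i$ is to the right of $\tau$;\\
&the same two values in reverse order otherwise\\
\hline
$a\in\cA_j$, for $1\le j\le m$&$\delta q_a(u)$\\
\hline
$\mathsf C_j,\ \mathsf D_j$, for $0\le j\le m$&$\delta F_j(u),\quad\delta(1-F_j(u))$\\
\hline
$\diamond$&the remaining mass\\
\hline
$\star$&$0$\\
\hline\hline
\end{tabular}
\end{table}

The first two rows have total mass $\kappa-\delta\sum_jK_j$. Hence the mass of $\diamond$ is a rational constant, which tends to $\frac12$ as $\delta\to0$. Fix $\delta<\frac16$ so small that this mass is positive, $\delta k_{\mathsf A}<\kappa\alpha_1$, and $\delta k_{\mathsf B}<\kappa(1-\alpha_0)$.

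Let $\cA'=\cA\setminus\{\mathsf C_0,\mathsf D_0\}$. Consider the list of coins made of $u$ and the triples $(\omega_j,\psi_j,F_j)$, $1\le j\le m$, treated as distinct symbols. On $\cA'\setminus\{\star\}$, the function $u\mapsto\bar\pi^i_u$ is a monomial family over this list. It has weight $\kappa$ for $u$ and weight $0$ for every other coin, because the pair $\mathsf C_j,\mathsf D_j$ offsets the weight $-\delta$ of $F_j$. Denote its exponents by $e^i_{a\varphi},\bar e^i_{a\varphi}$, and give $\star$ the exponents zero.

For $p\in[0,1]$ define the vector
\[
J_i(p)=\one_\star-\kappa p\,\one_{\mathsf C_i}-\kappa(1-p)\one_{\mathsf D_i}-(1-\kappa)\one_\diamond ,
\]
whose entries sum to zero. For a small rational $\varepsilon>0$, put
\begin{align}
\pi^i_u&=\bar\pi^i_u+\lambda\varepsilon J_i(F_i(u)),\label{e:pi}\\
\mu^i_{u,\sigma,r,s'}&=\bar\pi^i_u+\kappa(\alpha_\sigma-u)(\one_{\mathsf A}-\one_{\mathsf B})+r\varepsilon J_i(\alpha_{s'}).\label{e:mu}
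\end{align}
Here $\sigma\in\{0,1\}$ and $(r,s')\in\{(0,0),(1,0),(1,1)\}$. The label $\sigma$ will be the state that an input imitates, $r$ says whether it can produce $\star$, and $s'$ will be the next state.

Let $V_{\max}$ bound $|V(F_i(u),s)|$ over all $i$ and $s$, all $u$ in the windows, and all $\theta\in\Theta$. It is finite by compactness. Put $\Delta=\delta\gamma^2/2$. Fix $\varepsilon<\delta$ so small that \eqref{e:mu} is positive on $\cA\setminus\{\star\}$ for all $u\in I_i$ and $\theta\in\Theta$, and that
\begin{equation}
\label{e:eps}
\log\frac{\delta}{\delta-\lambda\varepsilon\kappa}+2\varepsilon V_{\max}\le\Delta .
\end{equation}

The distribution $\pi^i_u$ is positive on $\cA$. It gives $\star$ the mass $\lambda\varepsilon$, and it gives $\mathsf C_i,\mathsf D_i$ the masses $(\delta-\lambda\varepsilon\kappa)F_i(u)$ and $(\delta-\lambda\varepsilon\kappa)(1-F_i(u))$. So on $\cA'$ it is again a monomial family, with the same exponents and with rational coefficients $c^i_a$ that do not depend on $\theta$.

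\subsection{The input letters}

The distributions \eqref{e:mu} form a continuum, and we replace them by finitely many. For each label $(i,\sigma,r,s')$, consider the polytope of nonnegative vectors $\nu$ on $\cA'$ that satisfy:
\begin{enumerate}[(P1)]
\item $\nu(\star)=r\varepsilon$ and $\sum_a\nu(a)=1-\delta+r\varepsilon\kappa\one\{i=0\}$;
\item $\nu(\mathsf G_\tau)-\nu(\mathsf G'_\tau)\ge\delta\gamma$ for every threshold $\tau$;
\item for every coin $\varphi$ of the list,
\[
\sum_a\nu(a)\big(e^i_{a\varphi},\bar e^i_{a\varphi}\big)=
\begin{cases}
\kappa(\alpha_\sigma,1-\alpha_\sigma),&\text{if $\varphi$ is the coin $u$},\\
-r\varepsilon\kappa(\alpha_{s'},1-\alpha_{s'}),&\text{if $i\ge1$ and $\varphi$ is the coin $F_i$},\\
(0,0),&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
These conditions are rational and do not involve $\theta$, so the polytope has finitely many vertices, all rational. Extend each vertex to a distribution $\mu$ on $\cA$ by
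\begin{equation}
\label{e:pin}
\mu(\mathsf C_0)=\delta\theta-r\varepsilon\kappa\alpha_{s'}\one\{i=0\},\qquad\mu(\mathsf D_0)=\delta(1-\theta)-r\varepsilon\kappa(1-\alpha_{s'})\one\{i=0\}.
\end{equation}
We call $\mu$, together with its label, a \emph{mode}.

For $u\in I_i$, the distribution \eqref{e:mu} satisfies (P1) and \eqref{e:pin} by inspection. It satisfies (P3) by the weights of $\bar\pi^i$. It satisfies (P2) because the difference there is $\delta|u-\tau|/(\tau(1-\tau))$. Hence
\begin{equation}
\label{e:mix}
\text{for $u\in I_i$, the distribution $\mu^i_{u,\sigma,r,s'}$ is a mixture of modes with label $(i,\sigma,r,s')$.}
\end{equation}

\begin{lemma}
\label{l:const}
For a mode $\mu$ with label $(i,\sigma,r,s')$, the number
\[
\beta_\mu(\theta)=V(u,\sigma)-D(\mu\|\pi^i_u)-r\varepsilon V(F_i(u),s')
\]
does not depend on $u\in(0,1)$. It equals a constant in $\cL$, plus the following term when $i=0$ and $r=1$:
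\[
(\delta-\varepsilon\kappa)H_b(\hat\theta_{s'})-\delta H_b(\theta),\qquad\text{where }\ \hat\theta_{s'}=\frac{\delta\theta-\varepsilon\kappa\alpha_{s'}}{\delta-\varepsilon\kappa}.
\]
\end{lemma}
\begin{proof}
By (P3), the letters of $\cA'$ contribute to $D(\mu\|\pi^i_u)$ the amount
\[
\sum_{a\in\cA'}\mu(a)\log\frac{\mu(a)}{c^i_a}+\kappa L(\alpha_\sigma,u)-\one\{i\ge1\}\,r\varepsilon\kappa L(\alpha_{s'},F_i(u)).
\]
The first sum is a constant in $\cL$, and so is $L(\alpha_s,u_0)$. If $i\ge1$, then $\mu$ and $\pi^i_u$ agree on $\mathsf C_0,\mathsf D_0$, and the terms that depend on $u$ cancel in $\beta_\mu$.

Let $i=0$, and put $\delta'=\delta-\lambda\varepsilon\kappa$ and $\delta''=\delta-\varepsilon\kappa$. If $r=0$, the letters $\mathsf C_0,\mathsf D_0$ contribute $\delta\log(\delta/\delta')\in\cL$. If $r=1$, they contribute
\[
\delta''\log\frac{\delta''}{\delta'}-\delta''H_b(\hat\theta_{s'})+\delta''L(\hat\theta_{s'},\theta).
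\]
Since $L$ is affine in its first argument, $\delta''L(\hat\theta_{s'},\theta)=\delta H_b(\theta)-\varepsilon\kappa L(\alpha_{s'},\theta)$. The last term cancels the part of $\varepsilon V(\theta,s')$ that depends on $\theta$.
\end{proof}

Apply Lemma \ref{l:noise} with $(\ell_1,\ell_2,\ell_3)=(\theta,\hat\theta_0,\hat\theta_1)$. We obtain a group $\GG$, a function $\rho$, and a noise $Z_\mu$ for each mode, such that
\begin{equation}
\label{e:bonus}
\log|\GG|-H(Z_\mu)=\rho(\theta)+\beta_\mu(\theta)+\Delta\one\{I_i\text{ is marked}\}.
\end{equation}

We can now define the channel $W_\theta$.
\begin{itemize}
\item An input letter is a triple $x=(\mu^0,\mu^1,c)$. Here $\mu^0$ and $\mu^1$ are modes with the same $s'$, the mode $\mu^1$ has $\sigma=1$, and $c\in\GG$.
\item In state $s$ the channel uses the mode $\mu=\mu^s$. It outputs $Y=(Y',c+Z_\mu)\in\cA\times\GG$, where $Y'\sim\mu$ is independent of $Z_\mu$.
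\item The next state is $f(x)=s'$. An output is starred if $Y'=\star$.
\end{itemize}
In state $0$ the encoder can therefore use any mode, and in state $1$ any mode with $\sigma=1$. Each transition probability is a product of two affine functions of $\theta$, so this is an explicit family.

\subsection{Verification of the solution}

Let $\theta$ be valid. If $u_n\in I_j$, let $R_n$ be the product of $\pi^j_{u_n}$ and the uniform law on $\GG$. Put $v(n,s)=V(u_n,s)$ and $\rho=\rho(\theta)$.

\begin{lemma}
\label{l:bellman}
Let $u_n\in I_j$, and let the input $x$ use, in state $s$, a mode with label $(i,\sigma,r,s')$.
\begin{enumerate}[(a)]
\item If $i\ne j$, then $\Lambda(n,s,x)\le0$.
\item If $i=j$, then $\Lambda(n,s,x)\le\Delta\one\{I_j\text{ is marked}\}$. Equality holds if $\sigma=s$ or $n=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=u_n$. Since $v(0,\cdot)=0$, equation \eqref{e:bonus} and Lemma \ref{l:const} give
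\begin{align*}
\Lambda(n,s,x)&=D(\mu\|\pi^j_u)+\beta_\mu(\theta)+r\varepsilon V(F_j(u),s')-V(u,s)+\Delta\one\{I_i\text{ is marked}\}\\
&=\Gamma+\big[V(u,\sigma)-V(u,s)\big]+\Delta\one\{I_i\text{ is marked}\},
\end{align*}
where
\[
\Gamma=\sum_{a\in\cA}\mu(a)\log\frac{\pi^i_u(a)}{\pi^j_u(a)}+r\varepsilon\big[V(F_j(u),s')-V(F_i(u),s')\big].
\]
We have $\sigma\ge s$, so the bracket $V(u,\sigma)-V(u,s)$ is at most zero by \eqref{e:mono}. It vanishes if $\sigma=s$ or $n=0$. If $i=j$, then $\Gamma=0$, which proves (b).

Let $i\ne j$. If $\tau$ does not separate $I_i$ from $I_j$, its two guard letters contribute nothing to $\Gamma$. Suppose that it does. Then $\pi^j_u$ puts the larger of the two guard probabilities on $\mathsf G_\tau$, and $\pi^i_u$ puts it on $\mathsf G'_\tau$. By (P2), the two letters contribute
\[
-\big(\mu(\mathsf G_\tau)-\mu(\mathsf G'_\tau)\big)\left|\log\frac u{1-u}-\log\frac\tau{1-\tau}\right|\le-\delta\gamma\,|u-\tau|\le-2\Delta .
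\]
At least one threshold separates the two windows. On every letter that is not a guard, $\pi^i_u(a)/\pi^j_u(a)\le\delta/(\delta-\lambda\varepsilon\kappa)$. Thus \eqref{e:eps} gives $\Gamma\le-\Delta$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}(a) and (b)]
If the orbit avoids the marked windows, then $\Lambda\le0$ everywhere. Lemma \ref{l:dual} and Theorem \ref{t:PCVW} give $C_f(W_\theta)\le\rho(\theta)$.

For any valid $\theta$ we now construct a policy that keeps the invariant
\begin{equation}
\label{e:inv}
z_t=z(u_{n_t})\ \text{ if }n_t\ge1,\qquad z_t\ge z(u_0)\ \text{ if }n_t=0 .
\end{equation}
It holds at $t=0$, since $s_0=0$. Suppose that it holds at time $t-1$, with $n_{t-1}=n$ and $u_n\in I_i$. The encoder acts as follows.
\begin{enumerate}[(1)]
\item If $S_{t-1}=1$, it sets $\sigma=1$. If $S_{t-1}=0$, it sets $\sigma=0$ with probability $z(u_n)/z_{t-1}$, and $\sigma=1$ otherwise.
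\item Independently, it sets $(r,s')$ to $(0,0)$, $(1,0)$ or $(1,1)$, with probabilities $1-\lambda$, $\lambda z(u_{n+1})$ and $\lambda(1-z(u_{n+1}))$.
\item It draws a mode according to the mixture \eqref{e:mix} for $\mu^i_{u_n,\sigma,r,s'}$, and an independent uniform $c\in\GG$. It sends an input that uses this mode and $c$ in the current state.
\end{enumerate}

Condition on $y^{t-1}$. Then $\EE[\alpha_\sigma]=u_n$ and $\EE[\alpha_{s'}|r=1]=u_{n+1}=F_i(u_n)$. By \eqref{e:mu}, the law of $Y'_t$ is $\bar\pi^i_{u_n}$ given $r=0$, and it is $\bar\pi^i_{u_n}+\varepsilon J_i(u_{n+1})$ given $r=1$. So $Y'_t$ has law $\pi^i_{u_n}$. The second component of the output is uniform and independent of $(Y'_t,S_t)$. Hence $P_t=R_n$.

All modes with $r=1$ produce $\star$ with the same probability, and no other mode produces it. So a starred output gives $z_t=\Pr(s'=0|r=1)=z(u_{n+1})$. Now let $Y'_t=a\ne\star$. The entry of $J_i(u_{n+1})$ at $a$ is at most zero, so $\Pr(r=1|Y'_t=a)\le\lambda$. Since $r=0$ forces $s'=0$, we get $z_t\ge1-\lambda=z(u_0)$. This proves \eqref{e:inv}.

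By \eqref{e:inv}, the policy uses $\sigma\ne S_{t-1}$ only when $n=0$. Thus equality holds in Lemma \ref{l:bellman}(b) for every input that it sends. The outputs are starred independently with probability $\lambda\varepsilon$, so the run length $n$ has limiting probability $(1-\lambda\varepsilon)(\lambda\varepsilon)^n$. By Lemma \ref{l:dual}, the rate of the policy is
\[
\rho(\theta)+\Delta\sum_{n\ge0}(1-\lambda\varepsilon)(\lambda\varepsilon)^n\,\one\{u_n\text{ is in a marked window}\}.
\]
Both (a) and (b) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}(c)]
The orbit avoids the marked windows, so $\Lambda\le0$. Note that $R_n$ determines $u_n$, through the probability of the letter $\mathsf A$.

\emph{Finite policies.} Suppose that the orbit is finite. Under the policy above, $z_t$ is a function of $u_{n_{t-1}}$ and $Y'_t$, so it takes finitely many values. By \eqref{e:inv} it determines $u_{n_t}$. Hence the policy is finite.

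Conversely, let a finite policy have rate $\rho$. By Lemma \ref{l:dual}, the time average of $\EE D(P_t\|R_{n_{t-1}})$ tends to zero. By Pinsker's inequality, so does the time average of $\EE|\Pr(Y'_t=\star|Y^{t-1})-\lambda\varepsilon|$. By induction on $n$, the time average of $\Pr(n_t=n)$ tends to $(1-\lambda\varepsilon)(\lambda\varepsilon)^n>0$. The law $P_t$ is a function of the DP state, so it takes finitely many values. Each $R_n$ must be one of them, since otherwise the average divergence would stay bounded away from zero. So there are at least as many DP states as orbit points.

\emph{$Q$-graphs.} Take any $Q$-graph and run the policy above, letting $Q_t=\Phi(Q_{t-1},Y_t)$. The time averages of the laws of $(n_{t-1},S_{t-1},Q_{t-1},X_t,Y_t)$ form a tight sequence. Let $(n,S,Q,X,Y)$ follow a subsequential limit. This law is feasible for the $Q$-graph bound. Under it, every value of $n$ has positive probability, $Y$ has law $R_n$ given $(n,Q)$, and $\EE D(W(\cdot|X,S)\|R_n)=\rho$. Therefore
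\[
I(X,S;Y|Q)=\rho+\EE D\big(R_n\|P_{Y|Q}(\cdot|Q)\big).
\]
So the bound is at least $\rho$. If the graph is tight, each $R_n$ equals $P_{Y|Q}(\cdot|q)$ for some node $q$, and there are at least as many nodes as orbit points.

Finally, suppose that the orbit is finite. Take the distinct points among $u_0,u_1,\dots$ as nodes. A starred output leads from $u_n$ to $u_{n+1}$, and any other output leads to $u_0$. Both $R_n$ and $v(n,\cdot)$ depend only on the node. For every feasible law we have $I(X,S;Y|Q)\le\EE D(W(\cdot|X,S)\|R_Q)\le\rho$, because $\Lambda\le0$ and the terms in $v$ cancel by stationarity. So this graph is tight.
\end{proof}

\section{Relation of the DP and Counter Machines}
\label{s:machine}

A two-counter machine has finitely many instructions, one of which halts. Every other instruction observes which counters are zero, changes each counter by at most one without making it negative, and selects the next instruction. Minsky \cite{Min} showed that for some fixed machine it is undecidable, given $c$, whether the machine halts when started with counters $(c,0)$. We fix such a machine.

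Assign distinct primes $p_1,\dots,p_h\ge7$ to the instructions, with $p_1$ for the first instruction and $p_h$ for the halting one. Put $d=6p_1\cdots p_h$. If after $k$ steps the machine is at instruction $j$ with counters $(c_1,c_2)$, we encode this by
\[
N=p_j2^{c_1}3^{c_2}5^k .
\]
The residue $i=N\bmod d$ determines $j$ and which counters are zero. So one step multiplies $N$ by a positive rational $g_i$ that depends only on $i$. This defines $g_i$ when $i$ is divisible by exactly one $p_j$ and $j\ne h$. For all other residues put $g_i=1$. The map $g(N)=g_{N\bmod d}\,N$ sends integers $N\ge3$ to integers that are at least $3$.

\begin{lemma}
\label{l:program}
There is a program, with $[\frac1{10},\frac25]\subset\Theta$, for which
\[
\theta_N=\frac1{10}+\frac N{N^2+1}
\]
is valid for every integer $N\ge3$. The orbit of $\theta_N$ meets a marked window if and only if $p_h$ divides one of $N,g(N),g(g(N)),\dots$. It is finite if and only if this sequence takes finitely many values, and it has at least as many points as there are values.
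\end{lemma}

\begin{proof}
We store $N$ as the number $N+1/N$. Subtracting $d$ repeatedly reveals $N\bmod d$, while the fractional part keeps a copy of $N$. We need a coordinate in which these operations are admissible.

\emph{The coordinate.} Let $b(u)=u(u-\frac12)(u-1)$. For $e\in\{0,\frac12,1\}$ let $b_e(u)=b(u)/(u-e)$. Put
\[
M(u)=2d\,\frac{b'(u)}{b(u)}=2d\sum_e\frac1{u-e}.
\]
On $(\frac12,1)$, the function $M$ decreases from $+\infty$ to $-\infty$, and it vanishes at $u^*=\frac12+\frac1{\sqrt{12}}$. The zeros of $b'$ are $1-u^*$ and $u^*$. Between them, $1/M=b/(2db')$ has the positive derivative $\sum_eb_e^2/(2db'^2)$. So it maps $(1-u^*,u^*)$ bijectively onto $\mathbb{R}$. Let $\chi$ be the inverse. For $M_0>0$, the point of $(\frac12,1)$ at which $M=M_0$ is $\chi(1/M_0)$.

If $y=y_1/y_2$ with $y_1,y_2\in\QQ[u]$ and $y_2>0$ on $[0,1]$, then $\chi(y(u))$ is regular. Indeed, it is a simple root $\xi$ of $y_2(u)b(\xi)-2d\,y_1(u)b'(\xi)$, and it lies in $(1-u^*,u^*)$.

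\emph{Loading.} On the window $[\frac1{10},\frac25]$ use the regular map $\chi(u-\frac1{10})$. It sends $\theta_N$ to the point where $M=N+1/N$.

\emph{Subtracting.} Consider the window $\{\frac12\}\cup\{u\in(\frac12,u^*]:M(u)\ge d\}$. For $u\in[0,1]$, define $w=w(u)$ by
\begin{equation}
\label{e:w}
w\sum_e\frac{b_e(u)^2}{1+b_e(u)w}=\frac{b(u)}2,\qquad-1<w<1 .
\end{equation}
We have $|b_e|\le\frac12$ on $[0,1]$. The $b_e$ have no common zero, and
\[
\sum_eb_e^2\ge\tfrac12(b_0-b_1)^2+b_{1/2}^2=\tfrac12\big(u-\tfrac12\big)^2+u^2(1-u)^2\ge\sqrt2\,|b| .
\]
The left side of \eqref{e:w} has the positive derivative $\sum_eb_e^2/(1+b_ew)^2$ in $w\in[-1,1]$. At $w=\pm1$ it has the sign of $w$, and its absolute value is at least $\frac23\sum_eb_e^2>|b|/2$. So \eqref{e:w} has a unique solution, which is a simple root and is continuous in $u$. After clearing denominators we see that $\psi=(1+w)/2$ is regular. On this window use
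\[
F(u)=u+b(u)w(u)=\psi(u)\big(u+b(u)\big)+\big(1-\psi(u)\big)\big(u-b(u)\big).
\]
The cubic Bernstein coefficients of $u\pm b(u)$ are $0,\ \frac13\pm\frac16,\ \frac23\mp\frac16,\ 1$. Also $F(u)-e=(u-e)(1+b_ew)$, so $F$ preserves $(0,1)$ and $(\frac12,1)$. Hence $F$ is admissible. By \eqref{e:w}, for $u\in(\frac12,1)$,
\[
M(F(u))-M(u)=-2d\,\frac w{b}\sum_e\frac{b_e^2}{1+b_ew}=-d .
\]

\emph{Updating.} For $0\le i<d$, consider the window $\{u\in(\frac12,u^*]:i\le M(u)\le i+\frac12\}$, and mark it if $p_h$ divides $i$. On this window use the map $\chi(y_i(u))$, where
\[
y_i=\frac{g_i(M-i)}{g_i^2+(M-i)^2}=\frac{g_i\,b\,(2db'-ib)}{g_i^2b^2+(2db'-ib)^2}.
\]
The last denominator is positive, because $b$ and $b'$ have no common zero. So the map is regular. If $M(u)=i+1/N$ with $i=N\bmod d$, then $1/y_i(u)=g(N)+1/g(N)$.

These $d+2$ windows are disjoint closed intervals. From the point where $M=N+1/N$, the orbit subtracts $d$ until $M=(N\bmod d)+1/N$. It then lies in the window of the residue $N\bmod d$, and moves to the point where $M=g(N)+1/g(N)$. All the claims follow.
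\end{proof}

\begin{proof}[Proof of Theorem \ref{t:method}]
Apply Theorem \ref{t:univ} to the program of Lemma \ref{l:program}.

(a) Let $N=p_12^c$. Then $C_f(W_{\theta_N})>\rho(\theta_N)$ if the machine halts on $(c,0)$, and $C_f(W_{\theta_N})=\rho(\theta_N)$ if it does not. The set of inputs on which the machine does not halt is not recursively enumerable, and $\theta_N$ is a rational number computable from $c$.

(b) The integers $2^c$, $c\ge2$, and $p_h2^c$ are fixed by $g$. Equality $C_f=\rho$ holds at $\theta_N$ for the first kind and fails for the second. So both the set $\{\theta:C_f(W_\theta)=\rho(\theta)\}$ and its complement accumulate at $\frac1{10}$ from the right. This set is therefore not a finite union of points and intervals. Since $\rho$ has a finite-letter formula, Wilkie's theorem shows that $C_f(W_\theta)$ has none.

(c) For a fixed rational $\theta$, every $\beta_\mu(\theta)$ lies in $\cL$. By the last statement of Lemma \ref{l:noise}, we can compute rational noise laws that satisfy \eqref{e:bonus} with an integer in place of $\rho(\theta)$. The proof of Theorem \ref{t:univ}(a) uses no other property of the noise, so the reduction in (a) applies.
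\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pattern}]
Apply Theorem \ref{t:univ} to the same program with all marks removed, and take the sequence $\theta_N$ with $N=p_12^c$. The capacity is $\rho(\theta_N)$ for every $c$. Each step of the machine raises the exponent of $5$, and a halted configuration is fixed by $g$. So the orbit is finite exactly when the machine halts, and it then has at least as many points as the machine takes steps. By Theorem \ref{t:univ}(c), each of the two questions is equivalent to halting. A computable bound on the number of states or nodes would bound the halting time, and so would decide halting.
\end{proof}

\section{Conclusions}
\label{s:conc}

We have shown that one bit of ISI makes the exact feedback capacity problem undecidable, and that it excludes a finite-letter formula even on fixed alphabets. The cause is that the one-dimensional DP can carry out any computation along a run of rare outputs. The four-state solution of the Ising channel is therefore a property of that channel and not of two-state channels in general.

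The results concern exact answers and do not rule out numerical approximation. Indeed, a machine that halts after $n$ steps changes the capacity by an amount that is not visible to any run shorter than $n$. The alphabets in our construction are fixed but very large. It remains open whether two-state channels with binary input and binary output can all be solved exactly, and whether one bit of ISI also makes the capacity without feedback undecidable.

\appendix

\begin{proof}[Proof of Lemma \ref{l:newton}]
The Bernstein coefficients of degree $d$ of a fixed polynomial differ from its values at the points $h/d$ by $O(1/d)$. Hence a polynomial in $\QQ[u,p]$ is a coin polynomial of degree $(d,e)$, for large $d$, provided that its Bernstein coefficients of degree $e$ in $p$ are functions of $u\in[0,1]$ with values in $(0,1)$.

Let $E(u,y)$ be the equation of $\psi$, let $e\ge1$ be its degree in $y$, and write $E_y=\partial E/\partial y$. For a small rational $\zeta>0$, the Weierstrass theorem gives $P,U\in\QQ[u]$ with
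\[
|\psi-P|\le\zeta^2,\qquad|U\,E_y(u,\psi)-1|\le\zeta\qquad\text{on }[0,1].
\]
Put $\xi=(\psi-P)/\zeta$ and $\omega=(1+\xi)/2$. Since $|\xi|\le\zeta$, the function $\omega$ is a coin. From $E(u,P+\zeta\xi)=0$ we obtain
\[
\xi=\xi-\frac U\zeta E(u,P+\zeta\xi)=\sum_{k=0}^ec_k(u)\xi^k,
\]
where
\[
c_0=-\frac{U\,E(u,P)}\zeta,\qquad c_1=1-U\,E_y(u,P),\qquad c_k=-\frac{U\zeta^{k-1}}{k!}\frac{\partial^kE}{\partial y^k}(u,P)\quad(k\ge2).
\]
As $\zeta\to0$, the polynomial $U$ stays bounded on $[0,1]$, $E(u,P)=O(\zeta^2)$, and $E_y(u,P)=E_y(u,\psi)+O(\zeta^2)$. So every $c_k$ is $O(\zeta)$, uniformly in $u$. Define
\[
\Psi_1(u,p)=\frac12+2e\sum_{k=0}^ec_k(u)(2p-1)^k,\qquad\Psi_2(u,p)=(1-p)(P-\zeta)+p(P+\zeta).
\]
The two identities of the lemma hold by substitution.

For $k\le e$, the polynomial $(2p-1)^k$ is the mean of the product of $k$ out of $e$ independent $\pm1$ tosses. So its Bernstein coefficients of degree $e$ lie in $[-1,1]$, and those of $\Psi_1$ in $p$ are $\frac12+O(\zeta)$. Those of $\Psi_2$ in $p$ are $P\pm\zeta$. For small $\zeta$ all of them take values in $(0,1)$. Hence $\Psi_1$ and $\Psi_2$ are coin polynomials.
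\end{proof}

\begin{proof}[Proof of Lemma \ref{l:noise}]
First suppose that all the $w_{\mu k}$ vanish. Choose an integer $n\ge2$ such that every $2^{n\beta^0_\mu}$ is rational. The number $2^{nH_b(1/n)}=n^n/(n-1)^{n-1}$ is also rational. Hence so is
\[
x_\mu=2^{-n(\beta^0_\mu+H_b(1/n))}.
\]
Let $G$ be a common denominator of the $x_\mu$, and put $m_\mu=G^nx_\mu$, a positive integer. Choose an integer $k_0\ge0$ with $2^{k_0}G>m_\mu$ for all $\mu$, and let $\GG$ be the cyclic group of order $2^{k_0}G$. Let $Z_\mu$ be $0$ with probability $1-1/n$, and uniform on $\{1,\dots,m_\mu\}$ otherwise. Then
\[
H(Z_\mu)=H_b(1/n)+\tfrac1n\log m_\mu=\log G-\beta^0_\mu,
\]
so that $\log|\GG|-H(Z_\mu)=k_0+\beta^0_\mu$. Every step is effective.

In the general case put $\nu_{\mu k}=\frac16-w_{\mu k}\in(0,\frac13)$. Let $Z'_\mu\in\mathbb{Z}_8$ take the values $2k-1$ and $2k$ with probabilities $\nu_{\mu k}\ell_k(\theta)$ and $\nu_{\mu k}(1-\ell_k(\theta))$, for $k=1,2,3$, and the value $0$ otherwise. Then
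\[
H(Z'_\mu)=h_\mu+\sum_k\nu_{\mu k}H_b(\ell_k(\theta)),
\]
with a constant $h_\mu\in\cL$. Apply the first case to the numbers $\beta^0_\mu+h_\mu$ to obtain an independent noise $Z''_\mu$ and an integer $k_0$. The pair $Z_\mu=(Z'_\mu,Z''_\mu)$ satisfies the lemma with $\rho_0=k_0+3$.
\end{proof}

\end{document}
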